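# Moments of all orders and the low-energy edge of the density of states for electrons in a high magnetic field and a random potential of finite range

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-dimensional electrons in a single Landau level, scattered by Poisson distributed Gaussian impurities, have a density of states which Kristoffersen and Olaussen reconstructed from twelve computed moments and two assumed tails. We treat all moments at once. For every impurity density and range we bound the $k$th moment in the lowest level between two explicit expressions whose ratio tends to one. This gives the large-order asymptotics of the perturbation series, prefactor included. We also find the low-energy edge beyond the known power law. The integrated density of states is $E^{\bar f}\exp[(\sigma+o(1))|\log E|^{1/3}]$, and we determine $\sigma$ exactly through the ground state of a quartic oscillator. The second result holds in every Landau level, and also without projection.

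## 1 Introduction

The broadening of a Landau level by impurities is one of the basic problems behind the integer quantum Hall effect. For disorder of zero range in the lowest level it was solved by Wegner [2] and by Brézin, Gross and Itzykson [3]. No such solution is known for finite range, where reconstructions of the density of states have rested on finitely many moments [1, 4].

Kristoffersen and Olaussen [1] considered $f$ Poisson distributed impurities per state, each a Gaussian with range parameter $\varrho>1$. They computed the moments $G_k$ for $k\le12$ by summing a factorially growing number of graphs. They then fitted a density of states $D(E)$ with a Gaussian tail at high energy and the behaviour $E^{\bar f-2}$ at low energy, where $\bar f=f(\varrho+1)/2$.

The low-energy edge has since been studied rigorously [5–8]. For Gaussian impurities the strongest result we know is that of Erdős [8], completing the lower bound of Hupfer, Leschke and Warzel [7]. It states that the integrated density of states of the unprojected Hamiltonian obeys $\log N(E)\sim-\bar f|\log E|$.

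We prove two results. The first is a pair of explicit bounds on $G_k$, valid at every order, which imply
$$
G_k=\frac{2k}{\varrho+1}\,M_k\,\bigl[1+O(1/\log k)\bigr].
$$
Here $M_k$ is given by a one-line recursion. The second is
$$
\log N(E)=-\bar f\,|\log E|+\bigl(\lambda+o(1)\bigr)\Bigl(2\pi^2f\,\frac{\varrho+1}{\varrho-1}\,|\log E|\Bigr)^{1/3},
$$
where $\lambda$ is a universal number between $1.4$ and $1.5$.

Several ingredients come from elsewhere. Our counting argument for zero range is a form of the Euler-trail cancellation found by Wegner [2]. The use of exterior powers to express the probability of a long cycle as a determinant is known from the interchange process [9, 10]. The parabolic envelope of section 6 and its dual arcs are standard in the theory of random convex hulls [11], where the exponent $1/3$ also occurs. Our trial state is modelled on Szegő's extremal function.

Section 2 describes the model. In section 3 we sum the graphs, and in section 4 we compare with the calculated moments. Section 5 reduces the low-energy edge to a one-dimensional problem, which is solved in section 6. Section 7 treats higher Landau levels and the unprojected Hamiltonian.

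## 2 Model and notation

We use the units of [1], with $z=(x+iy)/\sqrt2$ and $d\mu=d^2z/\pi$. Put
$$
a=\frac{\varrho-1}{\varrho+1},\qquad b=1-a,\qquad c=\frac ba=\frac2{\varrho-1},\qquad \bar f=\frac fb .
$$
The impurities $s_i$ form a Poisson process of intensity $f\,d\mu$, and
$$V(z)=\sum_ic\,e^{-c|z-s_i|^2}.$$

The lowest Landau level is the space of entire functions with $\|F\|^2=\int|F|^2e^{-|z|^2}d\mu<\infty$. The normalized coherent states $e_z$ satisfy $|\langle e_z,F\rangle|^2=|F(z)|^2e^{-|z|^2}$. The Hamiltonian, the integrated density of states and the moments are
$$
H=\int V(z)\,|e_z\rangle\langle e_z|\,d\mu,\qquad N(E)=\mathbb E\langle e_0,1(H\le E)e_0\rangle,\qquad G_k=\int E^k\,dN .
$$

Let $\Theta$ be a self-adjoint random operator which is covariant under magnetic translations, for example a function of $H$. Translating the integrand by $-z$ gives
$$
\mathbb E\langle\Theta e_0,H\Theta e_0\rangle=\mathbb E\int V(z)|\langle e_z,\Theta e_0\rangle|^2d\mu=\mathbb E\bigl[V(0)\,\|\Theta e_0\|^2\bigr].\tag{1}
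$$
We also use the identity
$$
|z|^2+c|z-s|^2=b|s|^2+(1+c)|z-bs|^2 .\tag{2}
$$
Constants $C$ may depend on fixed parameters, but not on $k$ or $E$.

## 3 Summing the graphs to all orders

A graph of order $k$ is a partition $\mathcal Q$ of $\{1,\dots,k\}$ into blocks $B$, one for each impurity. Let $r$ be the number of blocks, and define
$$
w(\mathcal Q)=b^k\prod_{B\in\mathcal Q}\frac{\bar f}{|B|},\qquad M_k=\sum_{\mathcal Q}w(\mathcal Q),\qquad A(t)=\sum_{n\ge1}\frac{t^n}{n\cdot n!}.
$$
Then $\sum_kM_kt^k/k!=e^{\bar fA(bt)}$. Equivalently,
$$
M_0=1,\qquad M_k=\frac{\bar f}k\sum_{n=1}^k\binom knb^nM_{k-n}.\tag{3}
$$
These are the moments of the scalar $\langle e_0,He_0\rangle$, so Jensen's inequality alone gives $G_k\ge M_k$.

**Theorem 1.** *For all $k\ge1$, $f>0$ and $\varrho>1$,*
$$
\sum_{\mathcal Q}w(\mathcal Q)\,\frac{b\,(k-r+1)}{1-a^{k-r+1}}\ \le\ G_k\ \le\ \sum_{\mathcal Q}w(\mathcal Q)\,(bk+ar).\tag{4}
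$$
*The bounds hold separately for each power of $f$. As $k\to\infty$, with $\xi=\log(1+k/\bar f)$,*
$$
G_k=bk\,M_k\bigl[1+O(1/\log k)\bigr]\ \sim\ b^{k+1}\,k!\,\sqrt{\frac k{2\pi\xi}}\ \frac{e^{\bar fA(\xi)}}{\xi^k}.\tag{5}
$$

### 3.1 The value of a graph

By (1), $G_k=\mathbb E[V(0)\langle e_0,H^{k-1}e_0\rangle]$. This is an integral over $z_1,\dots,z_{k-1}$, with $z_k=0$. The coherent-state overlaps multiply to $\exp[-z^*(1-\gamma)z]$, where $\gamma$ is the matrix of a $k$-cycle.

Let $\Pi$ be the projection which averages a vector over each block. Integration over the impurity positions gives
$$\prod_B\frac{fc^{|B|-1}}{|B|}\ \exp[-c\,z^*(1-\Pi)z].$$
With $K=a+b\Pi$ we have $1+c(1-\Pi)=K^{-1}$ and $\det K=a^{k-r}$. The Gaussian integral is therefore the inverse of a principal minor of $K^{-1}-\gamma$.

This matrix has vanishing row and column sums. Its minor is thus $k^{-1}\det_\perp(K^{-1}-\gamma)$, where $\det_\perp$ is the determinant on vectors of zero sum. Since $ca=b$,
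$$
G_k=\sum_{\mathcal Q}\frac{w(\mathcal Q)}{\omega(\gamma,K)},\qquad \omega(\gamma,K)=\frac1k\det{}_\perp(1-\gamma K).\tag{6}
$$
By relabelling, the sum over partitions with given $r$ is the same for every $k$-cycle. We may therefore fix $\mathcal Q$ and average $1/\omega$ over a uniformly random $k$-cycle $\gamma$.

### 3.2 Finite range as a mixture of zero-range graphs

In each block $B$ choose independently a uniformly random subset $B'$, whose size is $1$ plus a binomial variable with parameters $|B|-1$ and $b$. Let $\Pi'$ average over each $B'$ and leave the other coordinates fixed. Given these subsets, let $\sigma$ permute each of them uniformly. We claim that
$$
\omega(\gamma,K)=\mathbb E\,\omega(\gamma,\Pi'),\qquad \omega(\gamma,\Pi')=\mathbb P_\sigma(\gamma\sigma\text{ is a $k$-cycle}).\tag{7}
$$

Let $S$ be the representation of the symmetric group $S_n$ on vectors of zero sum. Its exterior powers $\Lambda^jS$ are irreducible, and nontrivial for $j\ge1$ [12, Proposition 3.12].

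For a single block of size $n$, the restriction $\Pi'|_S$ is a projection whose rank is binomial with parameters $n-1$ and $a$. By Schur's lemma $\mathbb E\Lambda^j(\Pi'|_S)$ is a scalar. Taking the trace shows that the scalar is $a^j$, so $\mathbb E\Lambda^j\Pi'=\Lambda^jK$. A uniform permutation averages to zero in $\Lambda^jS$ for $j\ge1$. Applied to $B'$, this gives $\mathbb E_\sigma\Lambda^j\sigma=\Lambda^j\Pi'$.

Both identities extend to several blocks by independence, because exterior powers of a direct sum decompose into tensor products. Now
$$(1-x)\det{}_\perp(1-x\gamma X)=\sum_j(-x)^j\operatorname{tr}(\Lambda^j\gamma\,\Lambda^jX)$$
for $X=K,\Pi',\sigma$. Also $\det_\perp(1-\gamma\sigma)$ equals $k$ if $\gamma\sigma$ is a $k$-cycle, and vanishes otherwise. This proves (7). The choice $\sigma=1$ shows that both determinants in (7) are positive.

### 3.3 The two bounds

By (7) and convexity, $1/\omega(\gamma,K)\le\mathbb E[1/\omega(\gamma,\Pi')]$. Fix the subsets $B'$, let $n$ be the size of their union, and let $\Sigma$ be the group of all $\sigma$. The cycle $\gamma'$ which $\gamma$ induces on this union is a uniform $n$-cycle. Moreover, $\gamma\sigma$ is a $k$-cycle exactly when $\gamma'\sigma$ is an $n$-cycle.

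If a coset of $\Sigma$ in $S_n$ contains $q\ge1$ cycles of length $n$, each of them has $1/\omega=|\Sigma|/q$. Together they contribute $|\Sigma|$. Hence
$$\mathbb E_\gamma\frac1{\omega(\gamma,\Pi')}\le\frac{n!}{(n-1)!}=n.$$
Since $\mathbb En=r+b(k-r)=bk+ar$, the upper bound in (4) follows.

For the lower bound, note that $\det_\perp(1-x\gamma)=1+x+\dots+x^{k-1}$. By Schur's lemma, the average of $\gamma$ in $\Lambda^jS$ is therefore the scalar $(-1)^j/\binom{k-1}j$. Euler's beta integral gives
$$
\mathbb E_\gamma\,\omega(\gamma,K)=\frac1k\sum_j\frac{\operatorname{tr}\Lambda^j(K|_S)}{\binom{k-1}j}=\int_0^1\det{}_\perp(1-t+tK)\,dt=\int_0^1(1-bt)^{k-r}dt .
$$
The inequality $\mathbb E(1/\omega)\ge1/\mathbb E\omega$ completes the proof of (4).

### 3.4 Large orders

The coefficient of $t^k$ in $e^{\bar fA(t)}$ has its saddle point at $t=\xi$, with variance $\bar f\xi e^\xi\sim k\xi$. On the circle $t=\xi e^{i\theta}$ the cubic remainder is $O(k\xi^2|\theta|^3)$, which is negligible for $|\theta|\le k^{-2/5}$. On the rest of the circle, two consecutive terms of $A$ with $n\approx\xi$ suppress the integrand by $\exp(-k\theta^2/C\xi^{3/2})$. Thus
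$$
M_k\sim b^kk!\,(2\pi k\xi)^{-1/2}\xi^{-k}e^{\bar fA(\xi)} .
$$

Let $\bar r$ be the mean of $r$ with the weights $w/M_k$. Jensen's inequality and Cauchy's estimate at radius $\xi$ give
$$
\bar r\le\log\frac{M_k(ef)}{M_k(f)}\le(e-1)\bar fA(\xi)+O(\log k)=O(k/\log k).
$$
By (4), $b(k-\bar r)\le G_k/M_k\le bk+a\bar r$. This proves (5). ∎

## 4 Comparison with the calculated moments

The coefficient of $f^r$ in $M_k$ collects the partitions with $r$ blocks. Both sides of (4) therefore follow from (3) in $O(k^3)$ arithmetic operations.

The lower bound reproduces $G_1$, $G_2$ and $G_3$ as tabulated in [1]. It also reproduces the coefficients of $f$, $f^{k-1}$ and $f^k$ for all $k$. The first difference occurs in the $f^2$ term of $G_4$, where the bound and the exact value are respectively
$$
\frac{25}{3\varrho^2+1}\qquad\text{and}\qquad\frac1{3\varrho^2+1}\Bigl[25+\frac2{\varrho^2(\varrho^2+1)}\Bigr].
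$$

By (5), the series $\sum G_k(-t)^k/k!$ for the averaged Green function is entire, so the moments determine $N$. Further, $G_k/G_{k-1}\sim bk/\log k$. The growth like $\sqrt k$ fitted to the first twelve orders in [1] does not persist, and the high-energy tail is not Gaussian.

## 5 Density of states at low energy

Let $\lambda$ be the unique positive number for which the operator
$$
-\frac{d^2}{dy^2}+\frac14(y^2+\lambda)^2+3y\qquad\text{on }L^2(\mathbb R)\tag{8}
$$
has lowest eigenvalue zero. Appendix A shows that it exists and that $1.4<\lambda<1.5$.

**Theorem 2.** *Fix $f>0$ and $\varrho>1$, and put $L=\log(1/E)$. As $E\to0^+$,*
$$
\log N(E)=-\bar fL+\lambda\,(2\pi^2f/a)^{1/3}L^{1/3}+o(L^{1/3}).\tag{9}
$$
*The same formula holds in every Landau level, and at the bottom of the spectrum of the unprojected Hamiltonian.*

Give each impurity the angle $\theta_i=\arg s_i$ and the height $h_i=b|s_i|^2$. These pairs form a Poisson process of intensity $\bar f/2\pi$. For $\alpha>0$ define the envelope
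$$
m(\zeta)=\min_i\bigl[h_i+\tfrac12\alpha(\zeta-\theta_i)^2\bigr],
$$
where the minimum includes all determinations of the angles. For periodic functions, $\langle\cdot\rangle$ denotes the mean and $\|\cdot\|$ the root mean square.

We shall show that a large hole in the impurity distribution carries a state of energy about $e^{-\langle m\rangle}$, with $\alpha\approx cL$. The required probabilities are computed in section 6.

**Proposition 3.** *Fix $\alpha/L$ and put $T=(2\pi^2\bar f\alpha)^{1/3}$. As $L\to\infty$, uniformly in $L'$,*
$$
\mathbb P\bigl(\langle m\rangle\ge L',\ \max m\le2L\bigr)\le e^{-\bar fL'+\lambda T+O(\log L)},\tag{10}
$$
$$
\mathbb P\bigl(\langle m\rangle\ge L,\ \max|m-L|\le L^{0.55}\bigr)\ge e^{-\bar fL+\lambda T-o(T)}.\tag{11}
$$

We take $\alpha=(1+\kappa)cL$ for the upper bound and $\alpha=(1-\kappa)cL$ for the lower bound, and let $\kappa\to0^+$ at the end. Since $\bar fc=f/a$, this produces the constant in (9).

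### 5.1 The upper bound

Put $\Theta=1(H\le E)$ and $\Psi(z)=\|\Theta e_z\|^2\le1$. Let $d(z)$ be the distance to the nearest impurity. By (1) and stationarity,
$$
\mathbb E\Psi(0)\ge\tfrac12N(E),\qquad\mathbb E\bigl[\Psi(z)e^{-cd(z)^2}\bigr]\le C_0E\,N(E).\tag{12}
$$
The factor $\frac12$ is inserted for use in section 7. Define
$$X=\int\Psi e^{-cd^2}(1+|z|^2)^{-2}d\mu,$$
and let $\mathcal E$ be the event $\Psi(0)>X/(4C_0E)$. Then $\mathbb E\Psi(0)\le\frac14N(E)+\mathbb P(\mathcal E)$, so
$$N(E)\le4\,\mathbb P(\mathcal E).$$

The function $\Psi e^{|z|^2}$ is a sum of squared moduli of entire functions, so its logarithm is subharmonic. Let $s$ be the impurity nearest to $z$. Apply the mean value inequality on the unit disc about $z$ to $\Psi(z')e^{-c|z'-s|^2+(1+c)|z'-z|^2}$. This gives $\Psi(z)e^{-cd(z)^2}\le C_1(1+|z|^2)^2X$. On $\mathcal E$, the function $U=\log(\Psi/C_1X)$ therefore satisfies
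$$
\nabla^2U\ge-4,\qquad U(0)\ge L-C,\qquad U(z)\le c\,d(z)^2+2\log(1+|z|^2).\tag{13}
$$

In Appendix B we deduce from (13) that the hole is nearly round: for every $\eta>0$ there is $\beta>0$ such that
$$
\mathbb P\bigl(\mathcal E,\ \max|m-L|>\eta L\bigr)\le Ce^{-(\bar f+\beta)L}.\tag{14}
$$
In view of (10) and (14), it suffices to prove, for small $\eta$, that (13) and $\max|m-L|\le\eta L$ imply
$$
U(0)\le\langle m\rangle+O(\log L).\tag{15}
$$

Let $s(\zeta)$ be the impurity which attains the minimum in $m(\zeta)$. Write its height as $h(\zeta)$ and its angle as $\zeta+\delta(\zeta)$. Then $m=h+\frac12\alpha\delta^2$ and $m'=-\alpha\delta$ almost everywhere. Since $h_i\ge m(\theta_i)$, we have $|\delta|\le C\sqrt\eta$.

Put $m_0=\langle m\rangle$ and $m_1=(m-m_0)/2m_0$. Then $|m_1|\le C\eta$ and $\|m_1\|\le\|m_1'\|\le C\|\delta\|$. Let $\epsilon$ be the Fourier series of $m_1$ truncated at frequency $J$. Let $\tilde\epsilon$ be its conjugate function, so that $\epsilon+i\tilde\epsilon$ extends analytically to the unit disc. Then $\|m_1-\epsilon\|\le C\|\delta\|/J$. The functions $\epsilon$, $\tilde\epsilon$ and their first two derivatives are bounded by $C_J\min(\eta,\|\delta\|)$.

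Reparametrize the circle by $\zeta(t)=t+\tilde\epsilon(t)$, and put $R_0=(m_0/b)^{1/2}$. We have
$$\tfrac12\log(h/m_0)=m_1+O(\delta^2+\eta|m_1|),\qquad |\epsilon(\zeta(t))-\epsilon(t)|\le C_J\eta\|\delta\|.$$
It follows that
$$
s(\zeta(t))=R_0e^{it+\epsilon(t)+i\tilde\epsilon(t)}\bigl[1+i\delta(\zeta(t))+\rho(t)\bigr],\qquad\|\rho\|\le\Bigl(\frac CJ+C_J\sqrt\eta\Bigr)\|\delta\| .
$$

Let $\delta_+$ be the part of $\delta\circ\zeta$ with non-negative frequencies. The function
$$z(t)=bR_0e^{it+\epsilon+i\tilde\epsilon}(1+i\delta_+)$$
is the $L^2$ boundary value of an analytic function which vanishes at the origin. Because $\delta$ is real, its negative frequencies carry at most half of $\|\delta\circ\zeta\|^2$. Hence
$$
(1+c)\,\|z-b\,s\circ\zeta\|^2\le cL\Bigl(\frac12+\frac CJ+C_J\sqrt\eta\Bigr)\|\delta\|^2 .
$$
Compose the subharmonic function $U+|z|^2$ with this analytic function. Apply the mean value inequality on circles whose radius tends to one. Using (13), (2) and concavity of the logarithm, we obtain
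$$
U(0)\le\langle m\circ\zeta\rangle-\frac\alpha2\|\delta\circ\zeta\|^2+cL\Bigl(\frac12+\frac CJ+C_J\sqrt\eta\Bigr)\|\delta\|^2+O(\log L).
$$

Finally, $|dt/d\zeta-1+\tilde\epsilon'(\zeta)|\le C_J\eta\|\delta\|$, and
$$\langle m_1\tilde\epsilon'\rangle=\sum_{|j|\le J}|j|\,|\hat m_1(j)|^2\ge0.$$
So $\langle m\circ\zeta\rangle\le m_0+C_J\eta L\|\delta\|^2$ and $\|\delta\circ\zeta\|^2\ge(1-C_J\eta)\|\delta\|^2$. Since $\alpha=(1+\kappa)cL$, the total coefficient of $\|\delta\|^2$ is negative if we first take $J$ large and then $\eta$ small. This proves (15) and the upper bound in (9).

### 5.2 The lower bound

Assume the event in (11). Put $\Delta=L^{0.55}$, $J=\lfloor L^{0.9}\rfloor$ and $R=(L/b)^{1/2}$. Let $g(z)=\sum g_jz^j$ be the analytic function in the unit disc for which $\log|g|^2$ is the harmonic extension of $m$. Then $|g_0|^2=e^{\langle m\rangle}$ and $|g_j|^2\le e^{L+\Delta}$. Our trial state is
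$$
F(z)=\sum_{j=0}^Jg_j\,e^{-j^2/2\alpha}\,(z/bR)^j .
$$

Poisson's formula gives $\log|g(z)|^2\le\langle m\rangle+C\Delta|z|$ for $|z|\le\frac12$. Since $J=o(L)$, each monomial in $F$ has at least half of its squared norm in $|z|<bR/2$. Thus
$$
\|F\|^2\le2\int_{|z|<bR/2}|g(z/bR)|^2e^{-|z|^2}d\mu\le e^{\langle m\rangle+O(L^{0.1})}.\tag{16}
$$

Write $z=bRe^{y+ix}$. Estimating term by term,
$$
\log|F|^2\le L+\Delta+\Phi(y)+O(\log L),\qquad\Phi(y)=\max_{0\le j\le J}(2jy-j^2/\alpha).\tag{17}
$$
The function $\Phi$ is nondecreasing, has slope at most $2J$, and satisfies $\Phi(y)\le\alpha y_+^2$.

Without the cutoff at $J$, the series for $F$ would equal
$$
\sqrt{\alpha/2\pi}\int_{\mathbb R}e^{-\alpha(\zeta-x+iy)^2/2}\,g(e^{i\zeta})\,d\zeta .
$$
Insert $\log|g(e^{i\zeta})|^2\le h_i+\frac12\alpha(\zeta-\theta_i)^2$ and perform the Gaussian integral. For $y\le J/4\alpha$, the omitted terms are at most $e^{(L+\Delta)/2}\sum_{j>J}e^{-j^2/4\alpha}$. This is $o(e^{h_i/2})$, since $h_i\ge L-\Delta$ and $J^2/\alpha\gg\Delta$. Hence, for every $i$,
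$$
\log|F|^2\le h_i+\alpha\bigl[y^2+(x-\theta_i)^2\bigr]+C\qquad(y\le J/4\alpha).\tag{18}
$$

We claim that, for all $z$ and $i$,
$$
\log|F(z)|^2\le|z|^2+c|z-s_i|^2+O(L^{0.1}).\tag{19}
$$
Put $|s_i|=R(1+\epsilon)$ and $\rho=|z-bs_i|/bR$. By (2), the two main terms on the right sum to $h_i+cL\rho^2$, where $h_i=L(1+\epsilon)^2$. Since $y\le\rho+\epsilon_+$, we have $\Phi(y)\le\alpha\rho^2+2J\epsilon_+$. So (17) implies (19) whenever $\epsilon\ge\Delta/L$ or $\kappa cL\rho^2\ge3\Delta$.

In the remaining case $|\epsilon|\le\Delta/L$ and $\rho=O(\sqrt{\Delta/L})$, so (18) applies. For the nearest determination of $\theta_i$,
$$
\alpha[y^2+(x-\theta_i)^2]\le(1+o(1))\,\alpha(\rho+|\epsilon|)^2\le cL\rho^2+C\Delta^2/L .
$$
This proves (19).

From (17) we also have $\log|F|^2\le2L+\frac12|z|^2$. Add $2/L$ times this inequality to $1-2/L$ times (19). With $c'=c(1-1/L)$, the result is
$$
|F|^2e^{-|z|^2-c'|z-s_i|^2}\le\exp\Bigl[O(L^{0.1})-\frac{|z|^2+c|z-s_i|^2}L\Bigr].
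$$
Let $H'$ be the Hamiltonian with $c'$ in place of $c$. Integration gives
$$
\langle F,HF\rangle\le2\langle F,H'F\rangle\le e^{O(L^{0.1})}\sum_ie^{-h_i/L}.\tag{20}
$$
The exponential of the last sum has mean $e^{O(L)}$. The sum therefore exceeds $L^2$ with probability at most $e^{-L^2+O(L)}$, and we discard that event.

Let $E_1=e^{-L+L^{0.2}}$ and $\Theta=1(H\le E_1)$. Then
$$
e^{\langle m\rangle/2}=|\langle e_0,F\rangle|\le\|\Theta e_0\|\,\|F\|+\bigl(\langle F,HF\rangle/E_1\bigr)^{1/2}.
$$
The last term is $o(e^{L/2})$ by (20). So (16) gives $\|\Theta e_0\|^2\ge e^{-O(L^{0.1})}$. By (11), $N(E_1)\ge e^{-\bar fL+\lambda T-o(T)}$, which is the lower bound in (9).

## 6 Free energy of the envelope

We now prove Proposition 3. Multiply angles by $T/2\pi$ and heights by $\bar f/T$. The points $(x_i,h_i)$ then have unit intensity over a circle of length $T$, and
$$m(\zeta)=\min_i[h_i+(\zeta-x_i)^2].$$
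The old quantity $\bar f\langle m\rangle$ becomes $\int_0^Tm$. The level $L$ becomes $Y=\bar fL/T$, which is of order $T^2$.

### 6.1 The chain of vertices

Call a point a vertex if it attains the minimum on an interval, and number the vertices in order. Suppose the minimum passes from vertex $j-1$ to vertex $j$ at $\zeta_j$. Put $u_j=x_{j-1}-\zeta_j$ and $v_j=x_j-\zeta_j$. Then
$$
x_j-x_{j-1}=v_j-u_j>0,\qquad h_j-h_{j-1}=u_j^2-v_j^2,\qquad u_{j+1}<v_j .
$$
The Jacobian is $dx_j\,dh_j=2(v_j-u_j)\,du_j\,dv_j$.

Over $[x_{j-1},x_j]$, no point lies below the arc $\Gamma(x)=m(\zeta_j)-(x-\zeta_j)^2$. Conversely, a point above this arc never lowers the envelope, because $\Gamma(x)+(\zeta-x)^2$ is affine in $x$.

Direct integration gives
$$
\int_{x_{j-1}}^{x_j}\Gamma=h_jv_j-h_{j-1}u_j+\tfrac23(v_j^3-u_j^3),\qquad
\int_{\zeta_j}^{\zeta_{j+1}}m=h_j(v_j-u_{j+1})+\tfrac13(v_j^3-u_{j+1}^3).
$$
Summing around the circle, we find that the empty area is
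$$
\int\Gamma=\int m+\frac13\sum_j(v_j^3-u_j^3).\tag{21}
$$

Accordingly, define
$$
I(y)=\tfrac13y^3+\lambda y,\qquad p(u,v)=2(v-u)_+\,e^{I(u)-I(v)} .
$$
Appendix A constructs a positive, increasing, bounded function $\varphi$ such that
$$
\int p(u,v)\varphi(v)\,dv=\varphi'(u),\qquad\frac{\min(1,e^{I(v)})}{C(1+v^2)}\le\varphi(v)\le Ce^{v}.\tag{22}
$$
Thus integrating $p(u_{j+1},v_{j+1})\varphi(v_{j+1})$ over a step with $u_{j+1}<v_j$ returns $\varphi(v_j)$.

### 6.2 Proof of (10)

The mean number of points below height $2Y$ is $O(T^3)$. Outside an event of probability $e^{-T^4}$, there are therefore $n\le T^4$ vertices.

Start the chain at the lowest vertex. That vertex attains the minimum at its own position, so $v_n\ge0$. Its coordinates range over an area $2YT$, and they determine the chain together with the first $n-1$ steps. By (21), the probability that the region under the arcs is empty is at most
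$$
e^{-\bar fL'+\lambda T}\prod_{j=1}^ne^{I(u_j)-I(v_j)} .
$$
For $n=1$ the product is at most one. For $n\ge2$, use $u_n<v_{n-1}$, $v_n\ge0$ and $|v_{n-1}|\le T$. The last factor is then at most $\min(1,e^{I(v_{n-1})})\le CT^2\varphi(v_{n-1})$.

By (22), the integral over the first $n-1$ steps is at most $CT^2\varphi(\infty)$. The Mecke formula for Poisson processes, summed over $n\le T^4$, gives (10).

### 6.3 Proof of (11)

Give the first $n$ steps the probability density
$$
Z^{-1}\,\varphi(-u_1)\prod_{j=1}^np(u_j,v_j)\prod_{j<n}1(u_{j+1}<v_j)\;\varphi(v_n),\qquad Z=\int\varphi(-u)\varphi'(u)\,du .\tag{23}
$$
These laws are consistent by (22). They are invariant under reversal of the order combined with $(u,v)\to(-v,-u)$, and hence stationary. The density of $u_j$ is $\varphi(-u)\varphi'(u)/Z$, so $u_j$ and $v_j$ have exponential tails.

For $\tau\ge0$,
$$p(u+\tau,v+\tau)=p(u,v)\,e^{\tau(u^2-v^2)-\tau^2(v-u)}.$$
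Shift all variables in (23), and use that $\varphi$ is bounded and increasing. This gives
$$\mathbb E\exp[\tau(h_j-h_0)-\tau^2(x_j-x_0)]\le\varphi(\infty)^2/Z.$$
Reversal gives the same bound for negative $\tau$. Therefore
$$
\mathbb P\bigl(|h_j-h_0|>\Delta_0,\ x_j-x_0\le T\bigr)\le Ce^{-\Delta_0^2/4T}.\tag{24}
$$

Take $\ell=T^{0.1}$ and $\Delta_0=T^{0.6}$. Stop at the first $n$ with $x_n-x_0\ge T-3\ell$. Call the chain *good* if $|u_j|,|v_j|\le\ell$ and $|h_j-h_0|\le\Delta_0$ for all $j\le n$.

By stationarity, the expected fraction of the first $T^2$ steps that are shorter than $2/T$ tends to zero. So $n\le T^2$ with probability tending to one. The exponential tails, (24) and a union bound then show that the chain is good with probability tending to one.

Place a good chain on the circle with $0\le x_0\le1$, and let $m_c$ be the envelope of its own vertices. Choose $h_0$ so that the mean of $m_c$ over $[x_0,x_n]$ lies in $[Y+T^{-0.05},\,Y+2T^{-0.05}]$. All its vertices then satisfy $|h_j-Y|\le3\Delta_0$.

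Consider the event that the Poisson process contains such a chain, has no point below its arcs, and has no point below $Y+4\Delta_0$ over the rest of the circle. On this event $|m-Y|\le4\Delta_0$, which is $O(L^{8/15})$ in the original units. Also $m=m_c$ on $[x_0+3\sqrt{\Delta_0},\,x_n-3\sqrt{\Delta_0}]$. The remaining part of the circle changes the integral by $O(\Delta_0^{3/2})=O(T^{0.9})$, so $\int m\ge TY$. Thus the event in (11) occurs.

The chain is unique when it exists. Its ends are the first and last points below height $Y+4\Delta_0$, and they determine the other vertices. For an open good chain, (21) holds for $m_c$ up to boundary terms $O(\Delta_0\ell)$. The region required to be empty therefore has area
$$TY+\tfrac13\sum_j(v_j^3-u_j^3)+o(T).$$

Apply the Mecke formula and compare with (23). The event has probability at least
$$
T^{-0.05}\,e^{-TY+\lambda(T-3\ell)-o(T)}\,Z\,\varphi(\infty)^{-2}\,\mathbb P(\text{good}).
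$$
This proves (11), and with it Theorem 2 in the lowest Landau level. ∎

## 7 Higher Landau levels and the unprojected Hamiltonian

Identify level $\nu$ with the lowest level through the guiding-centre states $n=0,1,\dots$, and let $H_\nu$ be the projected potential. By [1, Appendix A], the eigenvalues for a single impurity have the generating function
$$b\,a^\nu\,\frac{[1-(1-c)t]^\nu}{(1-at)^{\nu+1}}.$$
They are therefore $a^n$ times a polynomial in $n$ of degree at most $\nu$. They are all positive, so they lie between $a^n/C$ and $C(n+1)^\nu a^n$.

Replacing $c$ by $c'$ multiplies $a$ by at least $1+b/L$. Hence
$$
C^{-1}H\le H_\nu\le CL^\nu H' .
$$
The left inequality and (1) give (12) for $\Theta=1(H_\nu\le E)$. The right inequality gives the energy bound (20) for $H_\nu$. Section 5 used no other property of the Hamiltonian, so (9) holds in level $\nu$.

Now take the unprojected Hamiltonian. Measure energy from the lowest level, let the gap be $\omega_c>0$, and normalize $N$ per flux quantum. The lower bound is unchanged, because $F$ has no kinetic energy.

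For the upper bound, let $\psi_j$ be an orthonormal basis in $L^2(d\mu)$ of the spectral subspace for $[0,E]$. Let $P$ project onto the lowest level, so that $\Psi=\sum|P\psi_j|^2$. Both the kinetic and the potential energy are non-negative. Taking traces per flux quantum gives
$$
\mathbb E\sum_j|(1-P)\psi_j(z)|^2\le\frac{EN(E)}{\omega_c},\qquad\mathbb E\,V(z)\sum_j|\psi_j(z)|^2\le EN(E).
$$
The first inequality gives $\mathbb E\Psi(0)\ge(1-E/\omega_c)N(E)$. The other half of (12) follows from $|P\psi|^2\le2|\psi|^2+2|(1-P)\psi|^2$ and $e^{-cd^2}\le\min(1,V/c)$. This completes the proof of Theorem 2. ∎

## 8 Concluding remarks

The two asymptotic forms which had to be assumed in [1] can now be replaced. The ratio of successive moments grows like $bk/\log k$. At low energy the integrated density of states exceeds the power law $E^{\bar f}$ by a factor which grows faster than any power of $|\log E|$.

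The coefficient in (9) diverges as $\varrho\to1$. This is consistent with the larger value $N(E)\propto E^{f-1}$ found in [3] for $\delta$-function impurities with $f>1$.

Theorem 2 concerns $N(E)$ and gives no pointwise statement about $D(E)$. A closed formula at intermediate energies remains open for $\varrho>1$.

## Appendix A. The constant $\lambda$ and the function $\varphi$

The lowest eigenvalue of (8) is continuous and strictly increasing for $\lambda\ge0$.

At $\lambda=1.4$, take a Gaussian trial state whose squared modulus has mean $-0.9$ and variance $0.32$. Its energy is $0.78125+1.910625-2.7<0$.

At $\lambda=1.5$, put $t=y+1$ and $q=-\frac1{18}+\frac32t-\frac13t^2$. The operator equals
$$
\Bigl(-\frac d{dt}+q\Bigr)\Bigl(\frac d{dt}+q\Bigr)+\frac5{36}t^4-\frac1{27}t^2+\frac1{16}-\frac1{324},
$$
which is strictly positive. So $\lambda$ exists, is unique, and lies in $(1.4,1.5)$.

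Let $\psi>0$ be the ground state at this $\lambda$, and put $\chi=e^{-I/2}\psi$. Then
$$\chi''+(y^2+\lambda)\chi'-2y\chi=0.$$
Differentiating once gives $(e^I\chi'')'=2e^I\chi$.

The Liouville–Green asymptotics [13, chapter 6] give $\chi\asymp y^{-4}e^{-I}$ as $y\to+\infty$ and $\chi\asymp y^2$ as $y\to-\infty$. In both limits $\chi'/\chi$ is polynomially bounded. Consequently
$$
\varphi(v):=e^{I(v)}\chi''(v)=2\int_{-\infty}^ve^{I}\chi
$$
is positive, increasing and bounded.

Integrating $\chi''$ twice from $+\infty$ gives
$$\chi(u)=\int_u^\infty(v-u)e^{-I(v)}\varphi(v)\,dv.$$
Since $\varphi'=2e^I\chi$, this is the equation in (22). It also shows that $\chi$ is decreasing. The bounds in (22) now follow from $\chi(0)\le\chi(y)\le C(1+y^2)$ for $y\le0$.

## Appendix B. The hole is nearly round

We prove (14). Put $R=(L/b)^{1/2}$, and choose $\eta_1>0$ small compared with $\eta^{3/2}$.

**No impurity in $|s|\le(1-\eta_1)R$.** Then $m\ge(1-\eta)L$. If $m(\zeta)>(1+\eta)L$, the sector
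$$|\theta-\zeta|<(\eta L/\alpha)^{1/2},\qquad L<h<(1+\eta/2)L$$
is also empty. It contains one of a bounded number of fixed sectors of half its width. The probability is at most $C\exp[-\bar f(1-\eta_1)^2L-\eta^{3/2}L/C']$, with $C'$ independent of $\eta$. This has the required form.

**Some impurity in $|s|\le(1-\eta_1)R$, and $\mathcal E$ occurs.** Take a grid of mesh $\varepsilon R$, with $\varepsilon$ small and fixed. We shall find an empty union of grid squares inside $|z|\le(1+16/a)R$, of area at least $(1+\beta_1)\pi R^2$ with $\beta_1>0$ fixed. The number of such unions is bounded, and each is empty with probability at most $e^{-(1+\beta_1)\bar fL}$. So this will prove (14).

By (13) and $c(aR)^2=aL$, the set $\{d>aR\}$ contains the origin. Let $\Omega$ be the component containing it. The $aR$-neighbourhood of $\Omega$ is empty. If $\Omega$ reaches $|z|=16R/a$, this neighbourhood contains at least $8/a^2$ disjoint discs of radius $aR$ in the required region, which suffices.

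Otherwise, let $\tau$ solve $\nabla^2\tau=-4$ in $\Omega$, with $\tau=0$ outside. On $\partial\Omega$ we have $U\le aL+O(\log L)$. The maximum principle gives $\tau(0)\ge(bR)^2-C\log L$. Rescale lengths so that this lower bound becomes one. The impurity in $|s|\le(1-\eta_1)R$ excludes from $\Omega$ a disc $D_0$ of fixed radius, lying in $|z|<\rho_1$ for a fixed $\rho_1<1$.

Suppose that $|\Omega|\le\pi(1+\vartheta)$ with $\vartheta$ small. The function $\tau_1=\tau+|z|^2-1$ is subharmonic in the plane and $\tau_1(0)\ge0$. Hence $\int_{|z|<1}\tau\ge\pi/2$. Saint-Venant's inequality [14] states that $\int\tau\le|\Omega|^2/2\pi$. It follows that $\int_{|z|>1}\tau\le C\vartheta$.

On some circle of radius between $1$ and $1+\sqrt\vartheta$, the function $\tau_1$ is therefore non-negative with mean at most $C\sqrt\vartheta$. Poisson's formula gives $\tau_1\le C\sqrt\vartheta$ in $|z|<\rho_1$. Since $\tau=0$ on $D_0$,
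$$
0\le\int_{|z|<\rho_1}\tau_1\le C\sqrt\vartheta-|D_0|(1-\rho_1^2).
$$
This is impossible for a sufficiently small fixed $\vartheta$.

In the original units we thus have $|\Omega|\ge(1+\vartheta-o(1))\pi b^2R^2$. The $(a-2\varepsilon)R$-neighbourhood of $\Omega$ is covered by empty grid squares. By the Brunn–Minkowski inequality its area is at least
$$\pi R^2\bigl(b\sqrt{1+\vartheta}+a-2\varepsilon-o(1)\bigr)^2.$$
Since $a+b=1$, this gives the required union for small $\varepsilon$. ∎
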